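\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathscr L}
\newcommand{\calS}{\mathscr S}
\newcommand{\Hor}{\mathscr H_2}
\newcommand{\Rad}{{\rm Rad}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lag}{\mathsf L}
\newcommand{\gau}{\mathsf g}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ud}{\,{\rm d}}
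\allowdisplaybreaks

\begin{document}

\title[Harmonic oscillators on UMD spaces]{The sharp H\"ormander calculus for abstract harmonic oscillators on UMD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $iA_1,\dots,iA_d$ and $iB_1,\dots,iB_d$ generate bounded $C_0$-groups on a Banach space $X$ which obey the Weyl commutation relations, and let
$$L=\frac12\sum_{j=1}^d(A_j^2+B_j^2)-\frac12d.$$
We prove that if $X$ is a UMD space, then $L$ has a bounded $\Hor^{\gamma d}$-H\"ormander calculus, where $\gamma<1$ depends only on $X$. If $X$ also has Pisier's contraction property, then $L$ has an $R$-bounded $\Hor^{\gamma d+1/2}$-calculus. Neither geometric assumption can be dropped. The least orders that work for all such spaces are exactly $d$ and $d+\frac12$. Along the way we show that H\"ormander's multiplier theorem for scalar symbols holds, with its classical smoothness assumption, in every UMD space.
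\end{abstract}

\maketitle

\section{Introduction}

In 1960, H\"ormander \cite{Hor} proved that a bounded function on $\R^n$ is a Fourier multiplier on $L^p$, $1<p<\infty$, once it has more than $\frac12n$ derivatives in $L^2$ in a scale invariant sense. For radial functions this is a statement about the functional calculus of the Laplacian. In that form it has become the model for the $\Hor^s$-calculus of an operator on a Banach space (see \cite{KW}), which refines the $H^\infty$-calculus by asking for $s$ derivatives in place of holomorphy. For a given class of operators one wants to know on which spaces such a calculus exists, and how small $s$ can be.

The present paper treats these two questions for the abstract harmonic oscillators of van Neerven and Portal \cite{NP}. A \emph{Weyl pair} of dimension $d$ on a Banach space $X$ consists of tuples $A=(A_1,\dots,A_d)$ and $B=(B_1,\dots,B_d)$ such that the $iA_j$ generate commuting bounded $C_0$-groups, so do the $iB_j$, and
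$$e^{isA_j}e^{itB_k}=e^{-ist\delta_{jk}}e^{itB_k}e^{isA_j},\qquad s,t\in\R.$$
Its \emph{oscillator} is the closure $L$ of $\frac12\sum_j(A_j^2+B_j^2)-\frac12d$. Up to normalisation, the Hermite operator on $L^p(\R^d)$ and the twisted Laplacian on $L^p(\R^{2d})$ are of this form. The main result of \cite{NP} (Theorems 8.1 and 8.5) gives $L$ a bounded $H^\infty$-calculus and an $R$-bounded $\Hor^{2d+1/2}$-calculus, provided $X$ is a UMD lattice and the Weyl calculus of $(A,B)$ is bounded on the symbol class $S^0$. Problem (3) of that paper asks about arbitrary UMD spaces.

Van Neerven, Portal, and Sharma \cite{NPS} removed the assumption on the Weyl calculus for UMD lattices, which they write as interpolation spaces $X=[H,Y]_\rho$ with $H$ a Hilbert space and $Y$ UMD. They obtained bounds for multipliers with $s>d$ derivatives in $L^\infty$, or with $s>\rho d+\frac12$ derivatives in $L^2$, while the order of their $R$-bounded calculus remained $2d+\frac12$. General UMD spaces and the optimal order are listed there as open problems, with the suggestion that $d+\frac12$ might be optimal. Arhancet, Hagedorn, Kriegler, and Portal \cite{AHKP} extended the theory to more general commutation relations and to non-commutative $L^p$-spaces, reaching the order $s>d+\frac12$ on the Moyal--Groenewold plane.

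We prove the following in Theorems \ref{thm:main} and \ref{thm:opt}.
\begin{enumerate}
\item[(a)] For every UMD space $X$ there is a $\gamma<1$ such that the oscillator of every Weyl pair on $X$, of any dimension $d$, has a bounded $\Hor^{\gamma d}$-calculus.
\item[(b)] If $X$ also has Pisier's contraction property, as all UMD lattices do, then the oscillator has an $R$-bounded $\Hor^{\gamma d+1/2}$-calculus.
\item[(c)] For the twisted Laplacian on $L^p(\R^{2d};X)$, the UMD property is necessary in (a) and the contraction property is necessary in (b).
\item[(d)] In each dimension $d$, an order $s$ works for all spaces in (a) if and only if $s\ge d$, and for all spaces in (b) if and only if $s\ge d+\frac12$.
\end{enumerate}
Thus $d+\frac12$ is the right order for the $R$-bounded calculus, but not for the bounded one, and both endpoints are attained.

Below the order $d$, the kernels of the dyadic pieces of a multiplier are no longer uniformly integrable, so some cancellation has to be found. On a lattice one would interpolate with a Hilbert space. In a general UMD space we use uniform convexity instead, and show in Section \ref{sec:sph} that spherical means of the Weyl operators decay like a power. The mechanism is Lafforgue's fast Fourier transform argument \cite{Laf} from the theory of Banach property (T); see also \cite{Liao} and the estimates on Heisenberg groups in \cite{LS,Opp}. Yao \cite{Yao} has recently developed a continuous version of it and obtained power decay for operators with rotational curvature, so we claim no novelty for the untwisted case of that section. Convexity also replaces interpolation in Di Plinio's recent work on Carleson's theorem \cite{DiP}.

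In Section \ref{sec:mult} we sum over the scales in the Euclidean setting, by combining Bourgain's translation lemma \cite{Bour86} with a transference argument in the style of \cite{CW}. A by-product is H\"ormander's theorem with $s>\frac12n$ in every UMD space, which answers a question of Hyt\"onen \cite{Hyt10}. Section \ref{sec:calc} puts these results together to reach an order below $d$, and then uses the product structure of the semigroup to make the gain proportional to $d$. The converse statements are proved in Section \ref{sec:opt}.

\medskip
\emph{Notation and conventions.} Banach spaces are complex. We put $\wh f(\xi)=\int f(x)e^{-ix\xi}\ud x$ and call the support of $\wh f$ the spectrum of $f$. For a function $\Psi$ on $\R^n$ we write $\Psi^{(j)}=2^{jn}\Psi(2^j\cdot)$. The uniform probability measure on $\{|z|=r\}$ is $\sigma_r$. In the context of Weyl pairs, $n=2d$. Constants implied by $\lesssim$ may depend on the space, the dimension, the exponents, the bounds of the groups, and fixed auxiliary functions. Exponents called $\delta$ never depend on the dimension or on the pair.

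\section{Preliminaries}

Our general references are \cite{HNVW1,HNVW2,Pis}.

\subsection{UMD spaces}
Let $(\eps_j)$ be a Rademacher sequence, that is, a sequence of independent random variables uniformly distributed on the unit circle. For a finite sequence $(f_j)$ in a Banach space put
$$\|(f_j)\|_\Rad=\Big(\E\Big\|\sum_j\eps_jf_j\Big\|^2\Big)^{1/2}.$$
Other finite moments give equivalent norms. We use the following facts about a UMD space $X$, where $1<p<\infty$.
\begin{enumerate}
\item[(U1)] If $|\partial^\alpha m(\xi)|\le|\xi|^{-|\alpha|}$ for $|\alpha|\le n$, then the Fourier multiplier $T_m$ has norm $\lesssim1$ on $L^p(\R^n;X)$ \cite[Section 5.5]{HNVW1}.
\item[(U2)] For any filtration, $\|(\E(f_j|\mathscr F_j))\|_\Rad\lesssim\|(f_j)\|_\Rad$ in $L^p(\mu;X)$ \cite[Section 4.2]{HNVW1}.
\item[(U3)] If two $X$-valued martingale difference sequences are \emph{tangent}, that is, corresponding terms have the same conditional distribution given the past, then their sums have comparable $L^p$-norms \cite[Section 4.4]{HNVW1}.
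\item[(U4)] $X$ has an equivalent uniformly convex norm, hence non-trivial type and finite cotype \cite{Pis}. By \cite{Bour82} there is a $q\in(1,2)$ such that the Fourier transform is bounded from $L^q(\R;X)$ to $L^{q'}(\R;X)$.
\end{enumerate}
A uniformly convex norm satisfies, for some $\theta<1$,
\begin{equation}\label{eq:NJ}
\|f+g\|^2+\|f-g\|^2\le4\theta^2(\|f\|^2+\|g\|^2).
\end{equation}
Otherwise there would be $f_k,g_k$ with $\|f_k\|,\|g_k\|\to1$ and $\|f_k\pm g_k\|\to2$. Inequality \eqref{eq:NJ} is preserved, with the same $\theta$, by quadratic averages of norms. In particular it passes from $X$ to $L^2(\mu;X)$. From now on UMD spaces carry a norm satisfying \eqref{eq:NJ}.

\subsection{$R$-boundedness}
A set of operators is \emph{$R$-bounded} if $\|(T_jf_j)\|_\Rad\lesssim\|(f_j)\|_\Rad$ for all finite sequences $(T_j)$ in it. Let $(\eps'_j)$ be an independent copy of $(\eps_l)$. The space $X$ has \emph{Pisier's contraction property} if
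$$\E\Big\|\sum_{l,j}a_{lj}\eps_l\eps_j'f_{lj}\Big\|^2\lesssim\E\Big\|\sum_{l,j}\eps_l\eps_j'f_{lj}\Big\|^2\qquad(|a_{lj}|\le1).$$
Equivalently, the right-hand side is comparable to $\|(f_{lj})_{l,j}\|_\Rad^2$ \cite[Section 7.5]{HNVW2}. If $X$ has cotype $r_0<r<\infty$ and $\xi_j$ are arbitrary scalar random variables, then by \cite[Lemma 3.1]{HV}
\begin{equation}\label{eq:HV}
\E\|(\xi_jf_j)\|_\Rad\lesssim\max_j\|\xi_j\|_{r}\,\|(f_j)\|_\Rad.
\end{equation}
Two standard devices will be used repeatedly.

\begin{lemma}\label{lem:rad}
Let $(f_j)$ be a finite sequence in a Banach space.
\begin{enumerate}
\item If $\|\sum_ja_jT_j\|\le C$ whenever all $|a_j|=1$, then $\|\sum_jT_jf_j\|$ and $\|(T_jf_j)\|_\Rad$ are at most $C\|(f_j)\|_\Rad$, and $\|(T_jf)\|_\Rad\le C\|f\|$.
\item If $\mu_j$ are complex measures with $\|\mu_j\|\le C$ and $T_j(\cdot)$ are bounded strongly continuous families of operators, then
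$$\Big\|\Big(\int T_j(x)f_j\ud\mu_j(x)\Big)\Big\|_\Rad\le C\sup_{x_j\in\operatorname{supp}\mu_j}\|(T_j(x_j)f_j)\|_\Rad.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) use $\sum_ja_jT_jf_j=\E\big[(\sum_l\overline{\eps_l}a_lT_l)\sum_j\eps_jf_j\big]$. For (2) choose the points $x_j$ independently with laws $|\mu_j|/\|\mu_j\|$, and use Jensen's inequality and the contraction principle.
\end{proof}

\subsection{Weyl pairs}
Let $(A,B)$ be a Weyl pair on a Banach space $X$. For $z=(u,v)\in\R^{2d}$ let $W(z)=e^{\frac12iuv}e^{iuA}e^{ivB}$. This family is bounded and strongly continuous, and
\begin{equation}\label{eq:W}
W(z)W(z')=e^{i\omega(z,z')}W(z+z'),
\end{equation}
where $\omega(z,z')=\frac12(u'v-uv')$. For $K\in L^1$ put $W(K)=\int K(z)W(z)\ud z$. From \eqref{eq:W} we get
\begin{equation}\label{eq:twisterr}
\|W(K)W(K')-W(K*K')\|\lesssim\big\||z|K\big\|_1\big\||z|K'\big\|_1.
\end{equation}
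The \emph{twisted pair} on $L^p(\R^{2d};X)$ is given by $\wt W(z)g(x)=e^{i\omega(z,x)}g(x-z)$, and we denote its oscillator by $\wt L$. The transference principle of \cite[Section 6]{NP} states that $\|W(K)\|\lesssim\|\wt W(K)\|$ for $K\in\calS(\R^{2d})$.

Let $\gau_\zeta(z)=(4\pi\zeta)^{-d}e^{-|z|^2/4\zeta}$ be the heat kernel of $\R^{2d}$. By \cite[Theorem 5.2]{NP}, $-L$ generates a bounded analytic $C_0$-semigroup of angle $\frac12\pi$, and $e^{-\zeta L}=W(p_\zeta)$ for $\operatorname{Re}\zeta>0$. Here, with $w=e^{-\zeta}$,
\begin{equation}\label{eq:Mehler}
p_\zeta(z)=\frac{1}{(2\pi(1-w))^{d}}\exp\Big(-\frac{1+w}{1-w}\frac{|z|^2}4\Big)=\big(1+\tanh\tfrac\zeta2\big)^d\,\gau_{\tanh(\zeta/2)}(z).
\end{equation}
The Laguerre polynomials (see \cite{Tha}) are defined by
\begin{equation}\label{eq:gen}
\sum_{k\ge0}\Lag_k^\alpha(x)w^k=(1-w)^{-\alpha-1}e^{-xw/(1-w)}.
\end{equation}
Hence \eqref{eq:Mehler}, which is a holomorphic $L^1$-valued function of $w$ in the unit disc, has the Taylor coefficients
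$$\varphi_k(z)=(2\pi)^{-d}\Lag_k^{d-1}(|z|^2/2)e^{-|z|^2/4}.$$
With $\Pi_k=W(\varphi_k)$ we obtain $e^{-\zeta L}=\sum_ke^{-k\zeta}\Pi_k$ in operator norm. The semigroup law gives $\Pi_k\Pi_l=\delta_{kl}\Pi_k$ and $L\Pi_k=k\Pi_k$. By strong continuity, the linear span $X_0$ of the ranges of the $\Pi_k$ is dense in $X$.

\subsection{H\"ormander calculus}\label{ss:Hor}
Fix $\chi\in C_{\rm c}^\infty(\frac14,4)$ with $\sum_{j\in\Z}\chi(4^{-j}x)=1$ for $x>0$, and $\wt\chi\in C^\infty_{\rm c}(0,2\pi)$ equal to $1$ on $[\frac14,4]$. For $s>\frac12$ and $F:[0,\infty)\to\C$ continuous on $(0,\infty)$ let
$$\|F\|_{\Hor^s}=|F(0)|+\sup_{t>0}\|\chi F(t\cdot)\|_{H^s(\R)},$$
where $H^s$ is the $L^2$-Sobolev space. For functions $G_j$ supported in a fixed compact subset of $(0,\infty)$ one has
\begin{equation}\label{eq:glue}
\Big\|\sum_jG_j(4^{-j}\cdot)\Big\|_{\Hor^s}\lesssim\sup_j\|G_j\|_{H^s}.
\end{equation}
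On $X_0$ we define $F(L)=\sum_kF(k)\Pi_k$. We say that $L$ has a \emph{bounded $\Hor^s$-calculus} if the operators $F(L)$ with $\|F\|_{\Hor^s}\le1$ extend to a bounded subset of $\calL(X)$, and an \emph{$R$-bounded $\Hor^s$-calculus} if this set is $R$-bounded.

On $X_0$ this definition agrees with the Dunford calculus. By Cauchy's estimates, a bounded $\Hor^s$-calculus therefore implies a bounded $H^\infty$-calculus of angle $0$. On a UMD space it then follows from the Kalton--Weis theorem that $L$ is $R$-sectorial of angle $0$, and in particular that $\{e^{-tL}:t>0\}$ is $R$-bounded \cite[Chapter 10]{HNVW2}.

\section{Spherical means}\label{sec:sph}

We need to treat Weyl pairs and ordinary translations at the same time. Throughout this section $n\ge2$ and $E$ is a Banach space satisfying \eqref{eq:NJ}.

\begin{definition}
A \emph{Weyl system} with twist $\hbar\in[0,1]$ is a strongly continuous family $(W(z))_{z\in\R^n}$ of isometries of $E$ with $W(0)=I$ which satisfies \eqref{eq:W} for a real alternating form $\omega$ with $|\omega(z,z')|\le\hbar|z||z'|$.
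\end{definition}

Its spherical means are the contractions
$$S(r)=\int W(rz)\ud\sigma_1(z),\qquad r\in\R.$$
Although $\sigma_1$ is singular, they can be approximated in norm by operators with smooth kernels.

\begin{proposition}[Smoothing]\label{prop:smooth}
There is a $\delta>0$, depending only on $\theta$, with the following property. For all $r,\mu>0$ with $r\mu\ge1$ there is a smooth radial function $k=k_{r,\mu}$, supported in $\{\frac12r\le|z|\le2r\}$, such that $\|k\|_1\lesssim1$, $\|\nabla k\|_1\lesssim\mu$, and
$$\|S(r)-W(k)\|\lesssim(r\mu)^{-\delta}$$
for every Weyl system with $\hbar r\le\mu^2$. The constants depend only on $\theta$ and $n$.
\end{proposition}

The proof rests on two lemmas. The first is a variant of the fast Fourier transform estimates of \cite{Laf,Liao,Yao}. Fix $\eta\in(0,\frac12)$ and $Q\ge2$, depending only on $\theta$, such that
$$\theta_1:=\theta+\pi\eta+4\pi/Q<1.$$
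For $a,b\in\{0,1\}^m$ put
$$\alpha(a)=\sum_{l=0}^{m-1}a_lQ^l\le Q^m,\qquad\beta(b)=\pi\sum_{l=0}^{m-1}b_lQ^{-l}\le2\pi.$$
We give $\{0,1\}^m$ the uniform probability measure and write $\E_a$, $\E_b$ for averages.

\begin{lemma}\label{lem:FFT}
Let $(Z(t))_{t\in\R}$ be a group of isometries of a closed subspace $E_0$ of $E$ such that $\|Z(t)-e^{it}I\|\le\eta|t|$. Then the operator
$$T_mg(b)=\E_aZ(\alpha(a)\beta(b))g(a)$$
has norm at most $\theta_1^m$ on $L^2(\{0,1\}^m;E_0)$.
\end{lemma}
\begin{proof}
The case $m=0$ is trivial. Write $a=(a_0,a')$ and $b=(b_0,b')$. Then
$$\alpha(a)\beta(b)=\big[\pi a_0b_0+a_0\beta(b')/Q\big]+\alpha(a')\beta(b')+\pi Qb_0\alpha(a').$$
Put $g_{a_0,b_0}(a')=Z(\pi Qb_0\alpha(a'))g(a_0,a')$. Since $\|Z(t)-I\|\le2|t|$, the value of $Z$ at the expression in brackets is $(-1)^{a_0b_0}I+V(a_0,b)$ with $\|V(a_0,b)\|\le\pi\eta+4\pi/Q$. Therefore
$$T_mg(b)=T_{m-1}\Big(\frac{g_{0,b_0}+(-1)^{b_0}g_{1,b_0}}2\Big)(b')+\E_{a_0}V(a_0,b)(T_{m-1}g_{a_0,b_0})(b').$$
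As $Z$ is isometric, the squared $L^2$-norm of the first term is at most
$$\|T_{m-1}\|^2\,\E_{a'}\E_{b_0}\Big\|\frac{g(0,a')+(-1)^{b_0}g(1,a')}2\Big\|^2\le\theta^2\|T_{m-1}\|^2\|g\|^2,$$
by \eqref{eq:NJ}. The second term has norm at most $(\pi\eta+4\pi/Q)\|T_{m-1}\|\|g\|$. Thus $\|T_m\|\le\theta_1\|T_{m-1}\|$.
\end{proof}

\begin{lemma}\label{lem:block}
There is a $\delta>0$, depending only on $\theta$, such that if $h\in\calS(\R)$ has spectrum in $\{\frac12\le|\tau|\le2\}$, $R\ge1$, and $\hbar\le R^{-2/3}$, then
$$\Big\|\int_\R h(t)S(R+t)\ud t\Big\|\lesssim_{h,\theta}R^{-\delta}.$$
\end{lemma}
\begin{proof}
We may assume that $R$ is large. After a finite partition of unity, we may also assume that $h$ has spectrum in $-\tau[1-\eta,1+\eta]$ for some $\tau$ with $\frac12\le|\tau|\le2$.

\emph{Step 1: from spheres to parabolas.} For an orthonormal pair $e,e'\in\R^n$ and a real number $y$ with $|y|\lesssim R^{13/24}$ put
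$$V_y=\int_\R h(t)W\Big(\Big(R+t-\frac{y^2}{2R}\Big)e+ye'\Big)\ud t.$$
The average of $V_y$ over all orthonormal pairs is $\int h(t)S(\rho(t))\ud t$, where
$$\rho(t)^2=\Big(R+t-\frac{y^2}{2R}\Big)^2+y^2=(R+t)^2-\frac{ty^2}R+\frac{y^4}{4R^2}.$$
For $|t|\le\frac12R$ we have $|\rho(t)-R-t|\lesssim(1+|t|)R^{-5/6}$ and $|\rho'(t)-1|\lesssim R^{-5/6}$, so that
$$|h(\rho(t)-R)\rho'(t)-h(t)|\lesssim R^{-5/6}(1+|t|)^{-2}.$$
Substituting $t'=\rho(t)-R$ on this interval, and using the decay of $h$ outside it, we see that the average of $V_y$ differs from $\int h(t)S(R+t)\ud t$ by $O(R^{-5/6})$.

Let $m$ be the largest integer with $Q^m\le R^{1/24}$. Write $\alpha=\alpha(a)$, $\beta=\beta(b)$, and set $y(a,b)=R^{1/2}(\alpha-\beta/\tau)$. It now suffices to prove $\|\E_a\E_bV_{y(a,b)}\|\lesssim R^{-\delta}$, uniformly in $e,e'$.

\emph{Step 2: separation of variables.} For $y=y(a,b)$, the argument of $W$ in $V_y$ is $z'_b+(t+\alpha\beta/\tau)e+z_a$, where
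$$z'_b=\Big(R-\frac{\beta^2}{2\tau^2}\Big)e-\frac{R^{1/2}\beta}\tau e',\qquad z_a=-\frac{\alpha^2}2e+R^{1/2}\alpha e'.$$
The $e'$-components of these three vectors are $O(R^{13/24})$. Apart from the term $Re$, their $e$-components are $O((1+|t|)R^{1/12})$. Since $\omega$ is alternating and $|\omega(e,e')|\le R^{-2/3}$, \eqref{eq:W} gives
$$W\big(z'_b+(t+\alpha\beta/\tau)e+z_a\big)=e^{-i\Phi}W(z'_b)W(\alpha\beta e/\tau)W(te)W(z_a)$$
with a real phase $\Phi=\omega(Re,z_a)+O((1+|t|)R^{-1/24})$. Put $Z(t)=W(te/\tau)$ and $H=\int h(t)W(te)\ud t$. For $f\in E$ we obtain
\begin{equation}\label{eq:sep}
V_{y(a,b)}f=W(z'_b)Z(\alpha\beta)g(a)+O(R^{-1/24}\|f\|),
\end{equation}
where $g(a)=e^{-i\omega(Re,z_a)}HW(z_a)f$.

Let $E_0$ consist of those $f_0\in E$ for which the bounded function $t\mapsto Z(t)f_0$ has spectrum in $[1-\eta,1+\eta]$. This subspace is closed and invariant under the group $Z$, and it contains the range of $H$. Bernstein's inequality, applied to $t\mapsto e^{-it}Z(t)f_0$, gives $\|Z(t)-e^{it}I\|\le\eta|t|$ on $E_0$. By \eqref{eq:sep} and Lemma \ref{lem:FFT},
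$$\|\E_a\E_bV_{y(a,b)}f\|\lesssim\E_b\|T_mg(b)\|+R^{-1/24}\|f\|\lesssim(\theta_1^m+R^{-1/24})\|f\|.$$
Finally, $\theta_1^m\lesssim R^{-\log(1/\theta_1)/(24\log Q)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Take $\phi\in\calS(\R)$ with spectrum in $[-1,1]$ and $\wh\phi=1$ on $[-\frac12,\frac12]$. The operators $S_\nu(r)=\int\phi(t)S(r+t/\nu)\ud t$ converge strongly to $S(r)$ as $\nu\to\infty$, and
$$S_{2\nu}(r)-S_\nu(r)=\int h(t)S(r+t/\nu)\ud t,\qquad h=2\phi(2\cdot)-\phi.$$
For $\nu\ge\mu$, the system $W(\cdot/\nu)$ has twist $\hbar\nu^{-2}\le(r\nu)^{-2/3}$. Lemma \ref{lem:block}, with $R=r\nu$, bounds this difference by a multiple of $(r\nu)^{-\delta}$. Summing over $\nu=\mu,2\mu,4\mu,\dots$ gives $\|S(r)-S_\mu(r)\|\lesssim(r\mu)^{-\delta}$.

Choose $\chi_0\in C_{\rm c}^\infty(\frac12,2)$ equal to $1$ near $1$ and let
$$k(z)=\frac{\mu\,\phi(\mu(|z|-r))\,\chi_0(|z|/r)}{|\mathbb S^{n-1}|\,|z|^{n-1}}.$$
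In polar coordinates we find $\|k\|_1\lesssim1$, $\|\nabla k\|_1\lesssim\mu+1/r\le2\mu$, and $\|S_\mu(r)-W(k)\|\lesssim(r\mu)^{-1}$.
\end{proof}

For a Weyl pair, the twist itself produces decay at large radii.

\begin{proposition}\label{prop:decay}
For every UMD space $X$ there is a $\delta>0$ such that the spherical means of any Weyl pair on $X$ satisfy
$$\|S(r)\|\lesssim r^{-\delta},\qquad\|S(r)W(\Psi^{(j)})\|\lesssim(2^jr)^{-\delta}\qquad(r\ge1,\ j\ge0)$$
whenever $\Psi\in\calS(\R^{2d})$ has integral zero.
\end{proposition}
\begin{proof}
Replace $\|f\|^2$ by an invariant mean of the function $z\mapsto\|W(z)f\|^2$. This gives an equivalent norm which satisfies \eqref{eq:NJ} with the same $\theta$, and for which $W$ is a Weyl system with twist $1$. Let $\delta'$ be the exponent of Proposition \ref{prop:smooth}.

Let $k=k_{r,\sqrt r}$ and $a=r^{-3/4}$, let $e$ be the first coordinate vector, and put $\wt k=a^{-1}\int_0^ak(\cdot-te)\ud t$. Then
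$$\|S(r)-W(\wt k)\|\lesssim r^{-\delta'}+a\|\nabla k\|_1\lesssim r^{-\delta'}+r^{-1/4}.$$
By \eqref{eq:W},
$$W(\wt k)f=\int k(z)W(z)\,\wh g(\omega(z,e))\ud z,\qquad g(t)=a^{-1}\one_{[0,a]}(t)W(te)f.$$
Here $2\omega(z,e)$ is a coordinate of $z$. Under $\sigma_1$ a coordinate has density $c_n(1-x^2)^{(n-3)/2}$, which belongs to $L^q(-1,1)$ for the exponent $q<2$ of (U4). Integrating over the radius, we see that the image of $|k(z)|\ud z$ under $\omega(\cdot,e)$ has a density of $L^q$-norm $\lesssim r^{-1/q'}$. By H\"older's inequality and (U4),
$$\|W(\wt k)f\|\lesssim r^{-1/q'}\|\wh g\|_{q'}\lesssim r^{-1/q'}\|g\|_q=r^{-1/(4q')}\|f\|.$$
This proves the first estimate.

Put $\lambda=2^j$. If $r\ge\sqrt\lambda$, then $r\ge(r\lambda)^{1/3}$ and the second estimate follows from the first, with a smaller $\delta$. If $r\le\sqrt\lambda$, take $k=k_{r,\sqrt\lambda}$. Then $\|S(r)-W(k)\|\lesssim\lambda^{-\delta'/2}$. By \eqref{eq:twisterr} and the cancellation of $\Psi$,
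$$\|W(k)W(\Psi^{(j)})\|\lesssim\|k*\Psi^{(j)}\|_1+r/\lambda\lesssim(\|\nabla k\|_1+r)/\lambda\lesssim\lambda^{-1/2}.$$
Since $\lambda\ge(r\lambda)^{2/3}$ in this case, the proof is complete.
\end{proof}

\section{Fourier multipliers}\label{sec:mult}

Fix a radial $\psi\in\calS(\R^n)$ with spectrum in $\{\frac12\le|\xi|\le2\}$ such that $\sum_j\wh\psi(2^{-j}\xi)=1$ for $\xi\ne0$. We consider symbols $m\in L^\infty(\R^n)$ for which the kernels $K_j$ defined by $\wh{K_j}=m\,\wh\psi(2^{-j}\cdot)$ are integrable, and put
$$[m]_a=\sup_{j\in\Z}\int_{\R^n}|K_j(z)|(1+2^j|z|)^a\ud z,\qquad a\in\R.$$
The point of the next theorem is that $a$ may be negative when $m$ is radial.

\begin{theorem}\label{thm:mult}
Let $X$ be a UMD space.
\begin{enumerate}
\item For all $a>0$ and $1<p<\infty$ we have $\|T_m\|_{\calL(L^p(\R^n;X))}\lesssim[m]_a$.
\item There is a $\delta>0$, depending only on $X$, such that for $n\ge2$ and radial $m$ we have $\|T_m\|_{\calL(L^2(\R^n;X))}\lesssim[m]_{-\delta}$.
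\end{enumerate}
\end{theorem}

Call a finite sequence $(f_j)$ in $L^p(\R^n;X)$ \emph{admissible} if each $f_j$ has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. For such a sequence, (U1) and Lemma \ref{lem:rad}(1) give
\begin{equation}\label{eq:LP}
\Big\|\sum_jf_j\Big\|\lesssim\|(f_j)\|_\Rad,\qquad\|(T_{m_j(2^{-j}\cdot)}f_j)\|_\Rad\lesssim\|(f_j)\|_\Rad,
\end{equation}
whenever the $m_j$ are uniformly bounded in $C^n(\{|\xi|\le5\})$.

The following lemma goes back to Bourgain \cite{Bour86}. It is often stated only for $y_j=2^{-j}y$, whereas we need unrelated translations. We therefore include a proof, which uses random dyadic cubes as in \cite{Hyt12}.

\begin{lemma}\label{lem:transl}
If $(f_j)$ is admissible and $|y_j|\le N2^{-j}$, then
$$\|(f_j(\cdot-y_j))\|_\Rad\lesssim\log(2+N)\|(f_j)\|_\Rad.$$
\end{lemma}
\begin{proof}
Write $y_j=y_j'+y_j''$ with $y'_j\in2^{-j}\Z^n$, $|y'_j|\le|y_j|$, and $|y_j''|\le\sqrt n\,2^{-j}$. The Fourier transform of $\Lambda(x)=\prod_k(1-|x_k|)_+$ has no zeros in $\{|\xi|\le5\}$. By \eqref{eq:LP} there is an admissible sequence $(g_j)$ with
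$$\Lambda^{(j)}*g_j=f_j(\cdot-y_j''),\qquad\|(g_j)\|_\Rad\lesssim\|(f_j)\|_\Rad.$$
Let $l\ge2$ be the least integer with $2^{l-2}\ge N$, and let $M$ be an integer with $M\ge l-j$ for all indices $j$ that occur. For $u\in[0,2^M)^n$ let $\mathscr D_j^u$ be the dyadic cubes of side $2^{-j}$ translated by $u$, and let $\mathsf E_j^u$ be the associated conditional expectation. Let $\Gamma_j^u$ be the union of the concentric halves of the cubes in $\mathscr D_{j-l}^u$, and put $h_j^u=\one_{\Gamma_j^u}\mathsf E_j^ug_j$.

The average of $\mathsf E_j^ug_j$ over $u$ is $\Lambda^{(j)}*g_j$. Shifting $u$ by elements of $2^{-j}\{0,\dots,2^l-1\}^n$ does not change $\mathsf E_j^u$, while the average of $\one_{\Gamma_j^u}$ over these shifts is $2^{-n}$. Hence the average of $h_j^u(\cdot-y_j')$ over $u$ is $2^{-n}f_j(\cdot-y_j)$.

Fix $u$. The functions $h_j^u$ and $h_j^u(\cdot-y'_j)$ are constant on the cubes of $\mathscr D_j^u$ and have the same distribution on each cube of $\mathscr D_{j-l}^u$. Let $j$ run through one residue class modulo $l$. On each cube of $\mathscr D_{-M}^u$, the sequences $(\eps_jh_j^u)$ and $(\eps_jh_j^u(\cdot-y_j'))$ are then tangent martingale difference sequences for the filtration generated by $\mathscr D_j^u$ and $(\eps_k)_{k\le j}$. By (U3), the contraction principle, and (U2),
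$$\|(h_j^u(\cdot-y_j'))\|_\Rad\lesssim l\,\|(h_j^u)\|_\Rad\lesssim l\,\|(\mathsf E_j^ug_j)\|_\Rad\lesssim l\,\|(g_j)\|_\Rad.$$
Averaging over $u$ gives the result.
\end{proof}

Because this loss is only logarithmic, the power gain of Section \ref{sec:sph} can be transferred to all scales at once.

\begin{lemma}\label{lem:multiscale}
Let $p=2$ and $n\ge2$. There is a $\delta>0$, depending only on $X$, such that for admissible $(f_j)$, $N\ge1$, and $N\le2^jr_j\le2N$,
$$\|(\sigma_{r_j}*f_j)\|_\Rad\lesssim N^{-\delta}\|(f_j)\|_\Rad.$$
\end{lemma}
\begin{proof}
Let $\Omega$ be the probability space carrying the $\eps_j$ and let $Y=L^2(\Omega\times\R^n;X)$. Define $G:\R^n\to Y$ by
$$G(y)=\sum_j\eps_jf_j(\cdot+r_jy).$$
We must show that $\|(\sigma_1*G)(0)\|\lesssim N^{-\delta}\|G(0)\|$. For a finite measure $\kappa$, the function $\kappa*G$ has the same form as $G$, with each $f_j$ replaced by its convolution with a dilate of $\kappa$. Lemma \ref{lem:transl} therefore gives
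\begin{align}
\|G(y)\|&\lesssim\log(2+N|y|)\|G(0)\|,&&y\in\R^n,\label{eq:G1}\\
\|(\kappa*G)(0)\|&\lesssim\log(2+N)\|(\kappa*G)(y)\|,&&|y|\le1.\label{eq:G2}
\end{align}
Take $k=k_{1,\sqrt N}$ and $\kappa=\sigma_1-k$. Translations form a Weyl system with twist $0$ on $L^2(\R^n;Y)$, so convolution with $\kappa$ has norm $\lesssim N^{-\delta'/2}$ on that space, with $\delta'$ as in Proposition \ref{prop:smooth}. On the unit ball, $\kappa*G=\kappa*(\one_{B(0,3)}G)$. Averaging \eqref{eq:G2} over this ball and using \eqref{eq:G1}, we obtain
$$\|(\kappa*G)(0)\|\lesssim N^{-\delta'/2}\log^2(2+N)\|G(0)\|.$$
It remains to estimate $(k*G)(0)$. The spectrum of $G$ lies in $\{\frac14N\le|\xi|\le8N\}$. Choose a Schwartz vector field $\Xi$ such that the Fourier transform of $\operatorname{div}\Xi$ equals $1$ on $\{\frac14\le|\xi|\le8\}$. Then
$$k*G=N^{-1}\sum_{l=1}^n(\partial_lk)*N^n\Xi_l(N\cdot)*G,$$
and \eqref{eq:G1} gives $\|(k*G)(0)\|\lesssim N^{-1/2}\log(2+N)\|G(0)\|$.
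\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
By density we may assume that $f$ has compact spectrum not containing $0$. Choose $\wt\psi\in\calS(\R^n)$ with spectrum in $\{\frac14\le|\xi|\le4\}$ and $\wt\psi*\psi=\psi$. The sequence $f_j=\wt\psi^{(j)}*f$ is admissible, and $\|(f_j)\|_\Rad\lesssim\|f\|$ by (U1). Let $K_{j,0}$ be the restriction of $K_j$ to $\{2^j|z|\le1\}$, and for $l\ge1$ let $K_{j,l}$ be its restriction to $\{2^{l-1}<2^j|z|\le2^l\}$. Then $\|K_{j,l}\|_1\lesssim2^{-al}[m]_a$, and by \eqref{eq:LP}
$$\|T_mf\|=\Big\|\sum_jK_j*f_j\Big\|\lesssim\sum_{l\ge0}\|(K_{j,l}*f_j)_j\|_\Rad.$$
By Lemmas \ref{lem:rad}(2) and \ref{lem:transl}, the $l$-th term is $\lesssim(1+l)2^{-al}[m]_a\|f\|$. This proves (1).

If $m$ is radial and $l\ge1$, then $K_{j,l}*f_j=\int K_{j,l}(z)\,\sigma_{|z|}*f_j\ud z$. Lemmas \ref{lem:rad}(2) and \ref{lem:multiscale} now bound the $l$-th term by a multiple of $2^{-(\delta+a)l}[m]_a\|f\|$. The choice $a=-\frac12\delta$ proves (2).
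\end{proof}

\begin{remark}
By the Cauchy--Schwarz inequality, $[m]_a\lesssim\sup_j\|\wh\psi\,m(2^j\cdot)\|_{H^s(\R^n)}$ for $s>\frac12n+a$. Part (1) thus gives H\"ormander's theorem with $s>\frac12n$ for scalar symbols in every UMD space. The number of derivatives required in \cite{GW} depends on the Fourier type of $X$, and in \cite{Hyt10} on its type and cotype.
\end{remark}

\section{Functional calculus of $L$}\label{sec:calc}

We now come to the main result.

\begin{theorem}[H\"ormander calculus]\label{thm:main}
For every UMD space $X$ there is a $\gamma\in(\frac12,1)$ such that the following holds for the oscillator $L$ of every Weyl pair on $X$, of any dimension $d\ge1$.
\begin{enumerate}
\item $L$ has a bounded $\Hor^{\gamma d}$-calculus. In particular, $L$ is $R$-sectorial and has a bounded $H^\infty$-calculus, both of angle $0$.
\item If $X$ has Pisier's contraction property, then $L$ has an $R$-bounded $\Hor^{\gamma d+1/2}$-calculus.
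\end{enumerate}
\end{theorem}

We begin with two lemmas. The first is a weighted Plancherel estimate, based on a Parseval formula for fractional differences which is familiar from the theory of Laguerre multipliers (see \cite{GT}).

\begin{lemma}\label{lem:Planch}
Let $s>\frac12$ and $T\ge1$, and let $G\in H^s(\R)$ be supported in $[\frac14,4]$. The kernel $K=\sum_kG(k/T)\varphi_k$ satisfies
$$\big\|(1+T^{1/2}|z|)^sK\big\|_{L^2(\R^{2d})}\lesssim T^{d/2}\|G\|_{H^s}.$$
\end{lemma}
\begin{proof}
Put $c_k=G(k/T)$ for $k\in\Z$. For $\nu\in\{0,s\}$ write $(1-w)^\nu=\sum_{l\ge0}b_lw^l$, where $(b_l)$ is summable, and let $c'_k=\sum_lb_lc_{k+l}$. By \eqref{eq:gen},
$$\sum_{k\ge0}c_k\Lag_k^{d-1}=\sum_{0\le k\le4T}c'_k\Lag_k^{d-1+\nu}.$$
The $\Lag_k^\alpha$ are orthogonal for the weight $x^\alpha e^{-x}$ on $(0,\infty)$, with squared norms $\Gamma(k+\alpha+1)/k!$. Substituting $x=\frac12|z|^2$ we obtain
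$$\int|z|^{2\nu}|K(z)|^2\ud z\lesssim T^{d-1+\nu}\sum_{k\in\Z}|c_k'|^2.$$
For $\nu=0$ the right-hand side is $\lesssim T^d\|G\|_\infty^2\lesssim T^d\|G\|_{H^s}^2$. For $\nu=s$, Parseval's identity and Poisson summation give
\begin{align*}
\sum_k|c'_k|^2&\lesssim T^2\int_{-\pi}^\pi|t|^{2s}\Big|\sum_{l\in\Z}\wh G(T(t+2\pi l))\Big|^2\ud t\\
&\lesssim T^2\int_\R|t|^{2s}|\wh G(Tt)|^2\ud t\lesssim T^{1-2s}\|G\|_{H^s}^2.
\end{align*}
In the second step we used the Cauchy--Schwarz inequality and the boundedness of $\sum_l|t|^{2s}|t+2\pi l|^{-2s}$ on $[-\pi,\pi]$. The two cases together give the lemma.
\end{proof}

The second lemma is a version of Cowling's observation \cite{Cow} that the twist is harmless for compactly supported kernels.

\begin{lemma}\label{lem:untwist}
If $K\in L^1(\R^{2d})$ is supported in $B(0,2)$, then
$$\|W(K)\|\lesssim\|T_{\wh K}\|_{\calL(L^2(\R^{2d};X))}.$$
\end{lemma}
\begin{proof}
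Let $f\in X$ and $g(y)=\one_{B(0,3)}(y)W(-y)f$. For $|z|\le1$, \eqref{eq:W} gives
$$W(-z)W(K)f=\int K(z-y)e^{i\omega(z,y)}g(y)\ud y=\sum_{\alpha,\beta}c_{\alpha\beta}z^\alpha\big(K*(y^\beta g)\big)(z),$$
where $c_{\alpha\beta}$ are the Taylor coefficients of the entire function $e^{i\omega(z,y)}$. Take $L^2$-norms over the unit ball. The left-hand side has norm $\gtrsim\|W(K)f\|$, while $\|g\|_2\lesssim\|f\|$ and $\sum|c_{\alpha\beta}|3^{|\beta|}<\infty$.
\end{proof}

\begin{proposition}\label{prop:first}
For every UMD space $X$ there is a $\delta_0\in(0,\frac12)$ such that the oscillator of every Weyl pair on $X$, of any dimension $d$, has a bounded $\Hor^{d-\delta_0}$-calculus.
\end{proposition}
\begin{proof}
Let $\delta\le\frac12$ be an exponent for which Proposition \ref{prop:decay} and Theorem \ref{thm:mult}(2) hold. Put $\eta=\frac12\delta$, $\delta_0=\frac14\delta$, and $s=d-\delta_0$. Let $\|F\|_{\Hor^s}\le1$, and for $j\ge0$ set
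$$G_j(x)=\frac{\chi(x)F(4^jx)}{e^{-2x}-e^{-4x}},\qquad K_j=\sum_kG_j(4^{-j}k)\varphi_k,\qquad D_j=e^{-2\cdot4^{-j}L}-e^{-4\cdot4^{-j}L}.$$
For $f\in X_0$ and all large $J$,
$$F(L)f=F(0)\Pi_0f+\sum_{j=0}^JW(K_j)D_jf.$$
It therefore suffices to bound $\sum_{j=0}^JW(K_j)D_j$ uniformly in $J$. The kernels $K_j$ are radial. Since $s+\eta>d$, Lemma \ref{lem:Planch} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Kj}
\int|K_j(z)|(1+2^j|z|)^{-\eta}\ud z\lesssim1.
\end{equation}
By \eqref{eq:Mehler}, $\|p_t-\gau_{t/2}\|_1\lesssim t$ for $0<t\le4$. The radial function $\Psi=\gau_1-\gau_2$, which has integral zero, thus satisfies
\begin{equation}\label{eq:Dj}
\|D_j-W(\Psi^{(j)})\|\lesssim4^{-j}.
\end{equation}
Let $k_j=\one_{B(0,1)}K_j$.

\emph{Step 1: the global part.} Proposition \ref{prop:decay} and \eqref{eq:Dj} give $\|S(r)D_j\|\lesssim(2^jr)^{-\delta}$ for $r\ge1$. Hence, by \eqref{eq:Kj},
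$$\|W(K_j-k_j)D_j\|\le\int_{|z|>1}|K_j(z)|\,\|S(|z|)D_j\|\ud z\lesssim2^{-j(\delta-\eta)},$$
and this is summable in $j$.

\emph{Step 2: the local part.} By \eqref{eq:Kj}, $\|k_j\|_1\lesssim2^{j\eta}$. So \eqref{eq:Dj} and \eqref{eq:twisterr} give the summable bound
$$\|W(k_j)D_j-W(k_j*\Psi^{(j)})\|\lesssim2^{-j(1-\eta)}.$$
We are left with $W(K)$, where $K=\sum_{j=0}^Jk_j*\Psi^{(j)}$. The Gaussian decay of $\Psi$ gives $\|\one_{\{|z|>2\}}K\|_1\lesssim1$. By Lemma \ref{lem:untwist} and Theorem \ref{thm:mult}(2),
$$\|W(K)\|\lesssim1+\|T_{\wh K}\|_{\calL(L^2(\R^{2d};X))}\lesssim1+[\wh K]_{-\eta}.$$
For $l\in\Z$ we have
\begin{multline*}
\int|\psi^{(l)}*K|(1+2^l|z|)^{-\eta}\ud z\\
\le\sum_{j}\int|k_j|(1+2^l|z|)^{-\eta}\ud z\cdot\int|\psi^{(l)}*\Psi^{(j)}|(1+2^l|y|)^{\eta}\ud y.
\end{multline*}
If $l\le j$, the first factor is $\lesssim2^{\eta(j-l)}$ by \eqref{eq:Kj}, and the second is $\lesssim2^{l-j}$ because $\int\Psi=0$. If $l>j$, the first factor is $\lesssim1$, and the second is $\lesssim2^{-(1-\eta)(l-j)}$ because $\int\psi=0$. Thus $[\wh K]_{-\eta}\lesssim1$.
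\end{proof}

The passage to $R$-bounds costs half a derivative. The argument is a randomised form of the self-improvement results for spaces with the contraction property in \cite[Chapter 10]{HNVW2} and \cite{KW}.

\begin{proposition}\label{prop:R}
Let $X$ be a UMD space with Pisier's contraction property. If $L$ has a bounded $\Hor^s$-calculus, then it has an $R$-bounded $\Hor^{s'}$-calculus for all $s'>s+\frac12$.
\end{proposition}
\begin{proof}
Take finitely many $f_l\in X_0$ and $F_l$ with $\|F_l\|_{\Hor^{s'}}\le1$. The terms $F_l(0)\Pi_0$ are handled by the contraction principle, so we may assume $F_l(0)=0$. On $[0,2\pi]$ expand
$$\chi(x)F_l(4^jx)=\sum_{k\in\Z}c_{ljk}(1+|k|)^{-s'}e^{ikx},\qquad\sum_k|c_{ljk}|^2\lesssim1.$$
With independent Rademacher sequences $(\eps_l)$, $(\eps'_j)$, $(\eps''_k)$ put
$$G(x)=\wt\chi(x)\sum_k\eps_k''(1+|k|)^{-s'}e^{ikx},\qquad\xi_{lj}=\sum_k\overline{\eps''_k}c_{ljk},\qquad f_{lj}=\wt\chi(4^{-j}L)f_l.$$
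Only finitely many $f_{lj}$ are non-zero, and we restrict $j$ to a corresponding finite range. Since $s'-s>\frac12$, we have $\|G\|_{H^s}\lesssim1$ for every value of $(\eps''_k)$. By \eqref{eq:glue}, the operator $T=\sum_j\overline{\eps_j'}G(4^{-j}L)$ has norm $\lesssim1$. From $\E''(\xi_{lj}G)=\chi F_l(4^j\cdot)$ we obtain
$$\sum_l\eps_lF_l(L)f_l=\E'\E''\Big[T\sum_{l,j}\eps_l\eps'_j\xi_{lj}f_{lj}\Big].$$
By Khintchine's inequality the $\xi_{lj}$ are uniformly bounded in each $L^r$, $r<\infty$. Using the contraction property, then \eqref{eq:HV}, and then the contraction property again, we find
\begin{align*}
\|(F_l(L)f_l)\|_\Rad&\lesssim\E''\|(\xi_{lj}f_{lj})\|_\Rad\lesssim\|(f_{lj})\|_\Rad\\
&\lesssim\Big(\E\Big\|\sum_j\eps_j'\wt\chi(4^{-j}L)\sum_l\eps_lf_l\Big\|^2\Big)^{1/2}\lesssim\|(f_l)\|_\Rad.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta_0$ be as in Proposition \ref{prop:first} and put $s_1=1-\delta_0$. We first show that $L$ has a bounded $\Hor^s$-calculus for all $s>s_1d+\frac12$.

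Let $L_k$ be the oscillator of the one-dimensional pair $(A_k,B_k)$. By \eqref{eq:Mehler}, $e^{-\zeta L}=e^{-\zeta L_1}\cdots e^{-\zeta L_d}$. Let $N\ge1$, $|\tau_j|\le N$, and $\zeta_j=(1+i\tau_j)4^{-j}$. For $x\ge0$ write
$$e^{-\zeta_jx}=e^{-4^{-j}x}+\sum_{l\in\Z}G_{jl}(4^{-j-l}x),\qquad G_{jl}(x)=\chi(x)\big(e^{-(1+i\tau_j)4^lx}-e^{-4^lx}\big).$$
We have $\|G_{jl}\|_2\lesssim e^{-4^{l-1}}$ and $\|G_{jl}\|_{H^1}\lesssim N4^le^{-4^{l-1}}$, so that
$$\sum_l\sup_j\|G_{jl}\|_{H^{s_1}}\lesssim\sum_l(N4^l)^{s_1}e^{-4^{l-1}}\lesssim N^{s_1}.$$
Each $L_k$ has a bounded $\Hor^{s_1}$-calculus, and hence an $R$-bounded semigroup (Subsection \ref{ss:Hor}). Applying \eqref{eq:glue} and Lemma \ref{lem:rad}(1) for each fixed $l$ gives
$$\|(e^{-\zeta_jL_k}f_j)\|_\Rad\lesssim N^{s_1}\|(f_j)\|_\Rad,$$
first on the span of the eigenvectors of $L_k$ and then on $X$. Composing these $d$ estimates, we obtain
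\begin{equation}\label{eq:tensor}
\|(e^{-\zeta_jL}f_j)\|_\Rad\lesssim N^{s_1d}\|(f_j)\|_\Rad.
\end{equation}

Now let $\|F\|_{\Hor^s}\le1$ and $F(0)=0$. By Fourier inversion,
$$\chi(x)F(4^jx)=\int_\R a_j(\tau)e^{-(1+i\tau)x}\ud\tau,\qquad\int_\R|a_j(\tau)|^2(1+|\tau|)^{2s}\ud\tau\lesssim1.$$
For $f\in X_0$ and $f_j=\wt\chi(4^{-j}L)f$ it follows that
$$F(L)f=\sum_j\wt\chi(4^{-j}L)\int_\R a_j(\tau)e^{-(1+i\tau)4^{-j}L}f_j\ud\tau.$$
By Proposition \ref{prop:first}, Lemma \ref{lem:rad}(1) applies to the operators $\wt\chi(4^{-j}L)$. On $\{2^l\le1+|\tau|<2^{l+1}\}$ the functions $a_j$ have $L^1$-norm $\lesssim2^{l(1/2-s)}$. Hence Lemma \ref{lem:rad}(2) and \eqref{eq:tensor} give
$$\|F(L)f\|\lesssim\sum_{l\ge0}2^{l(1/2-s+s_1d)}\|(f_j)\|_\Rad\lesssim\|f\|,$$
as claimed.

If $d>1/\delta_0$, then $s_1d+\frac12<(1-\frac12\delta_0)d\le(1-\delta_0^2)d$. If $d\le1/\delta_0$, then $d-\delta_0\le(1-\delta_0^2)d$ and we use Proposition \ref{prop:first} directly. In both cases $L$ has a bounded calculus of order $(1-\delta_0^2)d$. In view of Proposition \ref{prop:R}, the theorem holds with $\gamma=1-\frac12\delta_0^2$.
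\end{proof}

For interpolation spaces we obtain an explicit order, which improves the order $\rho d+\frac12$ of \cite{NPS}.

\begin{corollary}
Let $X=[H,Y]_\rho$, where $H$ is a Hilbert space, $Y$ is a UMD space, and $0<\rho<1$. The oscillator of any Weyl pair of dimension $d$ on $X$ has a bounded $\Hor^s$-calculus for all $s>\rho d+\frac12(1-\rho)$.
\end{corollary}
\begin{proof}
Let $\|F\|_{\Hor^s}\le1$. The Littlewood--Paley decomposition $\chi F(4^j\cdot)=\sum_{l\ge0}G_{jl}$ satisfies $\|G_{jl}\|_\infty\lesssim2^{l(1/2-s)}$ and $\|G_{jl}\|_{H^d}\lesssim2^{l(d-s)}$. Put $F_l=\sum_{j=0}^J(\wt\chi G_{jl})(4^{-j}\cdot)$. On $L^2(\R^{2d};H)$ the projections $\wt W(\varphi_k)$ are orthogonal, so $\|F_l(\wt L)\|\lesssim2^{l(1/2-s)}$ there. On $L^2(\R^{2d};Y)$, Theorem \ref{thm:main} gives $\|F_l(\wt L)\|\lesssim2^{l(d-s)}$. By interpolation and transference, $\|F_l(L)\|\lesssim2^{l(\rho d+(1-\rho)/2-s)}$ uniformly in $J$, and we can sum over $l$.
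\end{proof}

\section{Optimality}\label{sec:opt}

The twisted pair shows that the assumptions and orders in Theorem \ref{thm:main} cannot be improved uniformly.

\begin{theorem}\label{thm:opt}
Let $X$ be a Banach space and $1<p,q<\infty$, and consider $\wt L$ on $L^p(\R^{2d};X)$.
\begin{enumerate}
\item If $\wt L$ has a bounded $H^\infty$-calculus, then $X$ is a UMD space.
\item If $\wt L$ has an $R$-bounded $\Hor^s$-calculus for some $s$, then $X$ has Pisier's contraction property.
\item If $X=\C$ and $\wt L$ has a bounded $\Hor^s$-calculus, then $s\ge2d(\frac1p-\frac12)$.
\item If $X=\ell^q$ and $\wt L$ has an $R$-bounded $\Hor^s$-calculus, then $s\ge2d(\frac1p-\frac12)+\frac12-\frac1q$.
\end{enumerate}
\end{theorem}

We reduce these assertions to the Laplacian by transplantation, in the spirit of \cite{KST}. Let $U_tg(x)=t^{-d/p}g(x/\sqrt t)$ and $L^t=2tU_t^{-1}\wt LU_t$. Since $U_t$ is isometric, the operators $L^t$ have the same sectoriality and functional calculus constants as $\wt L$.

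\begin{lemma}\label{lem:limit}
If $F\in C_{\rm c}^\infty(0,\infty)$, or if $F(x)=e^{-\zeta x}$ with $\operatorname{Re}\zeta>0$, then $F(L^t)\to F(-\Delta)$ strongly as $t\downarrow0$.
\end{lemma}
\begin{proof}
By \eqref{eq:Mehler} and a change of variables,
$$e^{-\zeta L^t}g(x)=(1+\tanh t\zeta)^d\int\gau_{\tanh(t\zeta)/t}(z)e^{it\omega(z,x)}g(x-z)\ud z.$$
This tends to $\gau_\zeta*g$ in $L^p(\R^{2d};X)$. A function $F\in C_{\rm c}^\infty(0,\infty)$ can be written as $\int a(\tau)e^{-(1+i\tau)x}\ud\tau$ with $a\in\calS(\R)$. From $\|p_\zeta\|_1=(2|1-w|/(1-|w|^2))^d$ we get $\|e^{-(1+i\tau)L^t}\|\lesssim(1+|\tau|)^d$ for $t\le1$, so dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Bounds and $R$-bounds are preserved by strong limits. For the functions in Lemma \ref{lem:limit} they therefore pass from $\wt L$ to $-\Delta$.

(1) Taking Laplace transforms, we see that the resolvents of $L^t$ converge strongly to those of $-\Delta$ in the left half-plane. By Vitali's theorem they converge on $\C\setminus[0,\infty)$, and then the Dunford integrals converge as well. Hence $-\Delta$ has a bounded $H^\infty$-calculus on $L^p(\R^{2d};X)$. By Guerre-Delabri\`ere's theorem \cite[Section 10.5]{HNVW2}, this forces $X$ to be UMD.

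(2) Let $\chi_0\in C_{\rm c}^\infty(\frac12,2)$ be non-negative and equal to $1$ near $1$, and let $\phi\ne0$ be a Schwartz function with spectrum in a sufficiently small ball about $0$. Given $|a_{lj}|\le1$ and $f_{lj}\in X$ for $1\le l,j\le J$, put
$$F_l=\sum_ja_{lj}\chi_0(4^{-j}\cdot),\qquad g_l(x)=\phi(x)\sum_j\eps_j'e^{i2^jx_1}f_{lj}.$$
Then $\|F_l\|_{\Hor^s}\lesssim1$, and $F_l(-\Delta)$ multiplies the $j$-th term of $g_l$ by $a_{lj}$. Apply the $R$-bound to $(g_l)$, with $p$-th moments, and average over $(\eps_j')$. For each $x$, the sequence $(\eps_j'e^{i2^jx_1})$ is again a Rademacher sequence. The resulting inequality is thus the contraction property.

(3) For $\operatorname{Re}\zeta=1$, the function $e^{-\zeta x}$ has $\Hor^s$-norm $\lesssim|\zeta|^s$. On the other hand, $e^{\zeta\Delta}\gau_1=\gau_{1+\zeta}$ has $L^p$-norm comparable to $|\zeta|^{2d(1/p-1/2)}$. Let $|\zeta|\to\infty$.

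(4) Let $N$ be a large integer, and for $N<l\le2N$ put $F_l(x)=\chi_0(\sqrt x)e^{-il\sqrt x}$. Then $\|F_l\|_{\Hor^s}\lesssim N^s$. Take $g\in\calS(\R^n)$ with $\wh g=1$ on $B(0,2)$. Recall that, for some $c_n\ne0$,
$$\wh{\sigma_1}(\xi)=|\xi|^{-(n-1)/2}\big(c_ne^{i|\xi|}+\overline{c_n}e^{-i|\xi|}\big)+O(|\xi|^{-(n+1)/2}).$$
For $\big||x|-l\big|\le\frac12$, polar coordinates give
$$F_l(-\Delta)g(x)=\frac{c}{|x|^{(n-1)/2}}\int\chi_0(r)r^{(n-1)/2}e^{ir(|x|-l)}\ud r+O(N^{-(n+1)/2})$$
with $c\ne0$. The real part of the integral is bounded below, because the phase is at most $1$ in modulus. Hence $\max_l|F_l(-\Delta)g(x)|\gtrsim N^{-(n-1)/2}$ for $N+1\le|x|\le2N$. Apply the $R$-bound to the functions $g\otimes e_l$, where $e_l$ are the unit vectors of $\ell^q$. This gives
$$N^{n/p-(n-1)/2}\lesssim\Big\|\Big(\sum_l|F_l(-\Delta)g|^q\Big)^{1/q}\Big\|_p\lesssim N^{s+1/q}.$$
Since $n=2d$, the assertion follows by letting $N\to\infty$.
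\end{proof}

The spaces $L^p(\R^{2d})$ and $L^p(\R^{2d};\ell^q)$ are UMD lattices. Letting $p\downarrow1$ and $q\to\infty$, and combining the result with Theorem \ref{thm:main}, we obtain the exact ranges.

\begin{corollary}
Let $d\ge1$ and $s>\frac12$.
\begin{enumerate}
\item The oscillators of all Weyl pairs of dimension $d$ on all UMD spaces have a bounded $\Hor^s$-calculus if and only if $s\ge d$.
\item The oscillators of all Weyl pairs of dimension $d$ on all UMD spaces with Pisier's contraction property have an $R$-bounded $\Hor^s$-calculus if and only if $s\ge d+\frac12$.
\end{enumerate}
Both statements remain true if only UMD lattices are considered.
\end{corollary}

\section{Open problems}

The orders found here are optimal for the classes of spaces in question, but our proof gives a poor value of $\gamma$ for an individual space. We leave open the following problems.
\begin{enumerate}
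\item[(1)] To express the best order for $\wt L$ on $L^2(\R^{2d};X)$ in terms of the geometry of $X$.
\end{enumerate}
An exact answer is likely to be hard. By Lemma \ref{lem:limit}, a bounded $\Hor^s$-calculus for $\wt L$ on $L^p(\R^{2d})$ for all $s>\max\{\frac12,2d|\frac1p-\frac12|\}$ would already imply the Bochner--Riesz conjecture in $\R^{2d}$.
\begin{enumerate}
\item[(2)] To extend Theorem \ref{thm:main} to the $\Theta$-Weyl tuples of \cite{AHKP}, for which the kernels need not be radial.
\end{enumerate}

\end{document}
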